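# Small constant mean curvature multi-bubbles in Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every closed Riemannian $n$-manifold, and for every $2\le k\le n+1$, we construct small stationary clusters of $k$ bubbles with prescribed mean curvatures. We also describe all stationary clusters close to a small standard one. They concentrate at critical points of the scalar curvature, which may be degenerate. This extends the double bubble existence theorem of Di Matteo and Malchiodi to all standard multi-bubbles. It also corrects their orientation law: the Ricci term in their expansion cancels, and the orientation is decided two orders later. We also obtain the curvature term in the small-volume isoperimetric profile of clusters.

## 1. Introduction

Throughout, $(M^n,g)$ is smooth, closed and connected, $n\ge2$, and $m=n-1$.

### Previous results

Ye [Y] constructed small constant mean curvature (CMC) spheres near nondegenerate critical points of the scalar curvature $\mathrm{Sc}$. Pacard and Xu [PX] gave a variational reduction that needs no nondegeneracy.

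The strongest such result I know for clusters is that of Di Matteo and Malchiodi [DM], for two chambers. Their main theorem states that near a nondegenerate critical point $p$ of $\mathrm{Sc}$ there are small CMC double bubbles, aligned along any chosen eigenspace of $\mathrm{Ric}_p$. They also obtain $\operatorname{cat}(UTM)$ solutions, or $\operatorname{cat}(\mathbb PTM)$ in the symmetric case. They use Di Matteo's nondegeneracy theorem for standard double bubbles [D].

For more chambers, Milman and Xu [MX] proved that standard Euclidean $k$-bubbles are stable when $n\ge3$. Unique minimality is known for $k=2$ (see [HMRR, R]) and for $k\le\min(4,n)$ [MN]. Wang's recent preprint [W] proves it for all $k\le n+1$. In a manifold, Nardulli and Pratelli [NP] proved that small minimizing clusters are connected and have small diameter, and found the leading, Euclidean, term of the profile.

I know of no analogue of [DM] for $k\ge3$. For $n\ge3$ the sheets then have edges and corners, where up to $n+1$ regions meet, so the usual boundary Schauder theory does not apply.

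### Definitions

Fix $2\le k\le n+1$, $\kappa_0=0$, and arbitrary $\kappa_1,\dots,\kappa_k>0$. Put $r_i=1/\kappa_i$. Choose $c_1,\dots,c_k\in\mathbb R^n$ with $|c_i-c_j|^2=r_i^2+r_j^2-r_ir_j$ for $i\neq j$ (see §2). Set
$$u_0=0,\qquad u_i=\tfrac{\kappa_i}{2}\big(r_i^2-|x-c_i|^2\big),\qquad \phi=\max_{0\le i\le k}u_i .$$
The *standard $k$-bubble* $\Omega$ has cells $\Omega_i=\{u_i>u_j\ \forall j\ne i\}$, with exterior $\Omega_0$. Its sheets are $F_{ij}=\{u_i=u_j=\phi\}$ and its triple junctions are $\Gamma_{ijl}=F_{ij}\cap F_{jl}$. Let $\Sigma=\bigcup F_{ij}$.

The function $\phi\ge0$ has compact support. Put the origin at its barycentre, so that $\int x\phi\,dx=0$, and set $c_*=\frac12\int\phi\,dx$. Let $\mathsf G\subset O(n)$ be the symmetry group of $\Sigma$, and $O(M)$ the orthonormal frame bundle. Define
$$\mathcal B=O(M)/\mathsf G,\qquad \text{with fibre }\mathcal O=O(n)/\mathsf G .$$
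For $k=2$, $\mathcal B$ is $UTM$ if $\kappa_1\ne\kappa_2$, and $\mathbb PTM$ otherwise.

For a frame $\xi:\mathbb R^n\to T_pM$, let $\iota_{\xi,\rho}(x)=\exp_p(\rho\,\xi x)$. Fix $\alpha\in(0,\beta)$, with $\beta=\beta(n)$ from Lemma 5. A cluster of scale $\rho$ is *$\varepsilon$-standard at $\xi$* if its sheets are $\iota_{\xi,\rho}(\Theta(F_{ij}))$, where $\Theta:\Sigma\to\mathbb R^n$ satisfies $\|\Theta-\mathrm{id}\|_{C^{1,\alpha}(F_{ij})}\le\varepsilon$ for all $i,j$. It is *stationary* if:

- each sheet is smooth in its interior, with mean curvature $m(\kappa_i-\kappa_j)/\rho$ (the divergence of the normal pointing from cell $i$ to cell $j$);
- the sheets meet at $120^\circ$ along the triple junctions.

Clusters with the same union of sheets are identified. The Lusternik–Schnirelmann category is normalized by $\operatorname{cat}(\text{point})=1$.

### New results

**Theorem A.** There are $\rho_0,\varepsilon_0,C>0$ with the following property. For $0<\rho<\rho_0$ there are pairwise distinct clusters $E_{\xi,\rho}$, $\xi\in\mathcal B$, each $C\rho^2$-standard at $\xi$, and a smooth function $\Psi_\rho$ on $\mathcal B$, such that:

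1. $E_{\xi,\rho}$ is stationary if and only if $d\Psi_\rho(\xi)=0$. If $k=2$, its sheets are then smooth up to the boundary.
2. Every stationary cluster of scale $\rho$ that is $\varepsilon$-standard at $\xi$, with $\varepsilon\le\varepsilon_0$, equals some $E_{\xi',\rho}$ with $\operatorname{dist}(\xi,\xi')\le C(\varepsilon+\rho)$.
3. In $C^\infty(\mathcal B)$, with $p$ the base point of $\xi$ and $J_0$ a constant,
$$\Psi_\rho(\xi)=J_0-c_*\rho^2\,\mathrm{Sc}(p)+\rho^4W(\xi)+O(\rho^5),$$
$$W(\xi)=-\frac14\int\phi(x)\,\nabla^2\mathrm{Sc}_p(\xi x,\xi x)\,dx+q(\xi^*\mathrm{Rm}_p).$$
Here $q$ is a $\mathsf G$-invariant quadratic form on algebraic curvature tensors, independent of $(M,g)$.

Write $W_p$ for the restriction of $W$ to the fibre over $p$.

**Theorem B.** For all small $\rho$ the following hold.

1. There are at least $\operatorname{cat}(\mathcal B)$ stationary $k$-clusters of scale $\rho$.
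2. If $p$ is a nondegenerate critical point of $\mathrm{Sc}$, at least $\operatorname{cat}(\mathcal O)$ stationary $E_{\xi,\rho}$ have base point within $O(\rho^2)$ of $p$. If $W_p$ is a Morse function, those based near $p$ correspond bijectively to the critical points of $W_p$, and their frames converge to these points.
3. Let $p$ be an isolated critical point of $\mathrm{Sc}$ whose Conley index for the gradient flow has nonzero homology over some field. Then there are stationary $E_{\xi,\rho}$ whose base points tend to $p$. This covers isolated critical points that are local extrema or have nonzero Poincaré–Hopf index.

Conversely, suppose that stationary clusters of scales $\rho_j\to0$ are $o(1)$-standard at $\xi_j\to\xi$. Then the base point $p$ of $\xi$ is critical for $\mathrm{Sc}$, and $\xi$ is critical for $W_p$.

For example, let $n=3$ and let the $\kappa_i$ be distinct. Each nondegenerate critical point of $\mathrm{Sc}$ then carries at least $\operatorname{cat}SO(3)=4$ triple bubbles and at least $\operatorname{cat}O(3)=8$ quadruple bubbles.

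**Theorem C.** Let $k=2$, and let $s\in T_pM$ be the unit axis. There is $b=b(n,\kappa)>0$ such that
$$W_p(s)=\text{const}-\tfrac b4\,\nabla^2\mathrm{Sc}_p(s,s)+q(\xi^*\mathrm{Rm}_p).$$
If $n=2$, limit axes are therefore eigenvectors of $\nabla^2\mathrm{Sc}_p$.

If $n\ge3$, every closed $n$-manifold has a metric and a nondegenerate critical point $p$ of $\mathrm{Sc}$ with the following property. No sequence of $o(1)$-standard stationary double bubbles shrinking to $p$ has axes converging to an eigenvector of $\mathrm{Ric}_p$.

The double bubbles of [DM] are asserted there to be $O(\rho^2)$-standard, so the alignment statement of [DM, Theorem 1.1] is false in general. Remark 8 locates the error. No result of [DM] is used below.

**Theorem D.** Let $\mathbf v$ be the volume vector of $\Omega$. Assume that $\Omega$ is the only Euclidean perimeter minimizer with these volumes, up to isometries and null sets. Then the least perimeter of a cluster in $M$ with volumes $\rho^n\mathbf v$ is
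$$\rho^{n-1}\Big(\mathcal H^{n-1}(\Sigma)-c_*\rho^2\max_M\mathrm{Sc}+o(\rho^2)\Big),$$
and minimizers accumulate only at maximum points of $\mathrm{Sc}$.

The assumption holds for $k\le\min(4,n)$ by [MN], and in all cases by [W]. For one chamber compare Druet [Dr].

I do not compute $q$ in closed form, and I do not prove that minimizers belong to the family $E_{\xi,\rho}$. The variational reduction follows the scheme of [PX, DM]. The spherical description of standard bubbles is as in [MN]. The weight $V$ below, and its use in a Reilly-type formula, come from [MX], who build on Li–Xia and Huang–Zhu. The main new tools are Propositions 3, 6 and 7.

## 2. The spherical model

Let $v_0=0$, and let $v_1,\dots,v_k\in\mathbb R^{n+1}$ be unit vectors with mutual products $1/2$. These $k+1$ points form a regular simplex with unit edges. Let $a$ be the unit vector in their span for which $\langle a,r_iv_i\rangle=-d<0$ is independent of $i\ge1$. Take $a$ as the last basis vector and write $r_iv_i=(c_i,-d)$. The $c_i$ have the required distances and are affinely independent.

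In these coordinates, that is, before moving the origin to the barycentre, put
$$V=\frac{|x|^2+d^2}{2d},\qquad y=\frac1V\Big(x,\frac{|x|^2-d^2}{2d}\Big)\in S^n .$$
This is inverse stereographic projection. With $\delta$ the Euclidean metric, direct computation gives
$$\delta=V^2g_{S^n},\qquad u_i=V\langle v_i,y\rangle,\qquad \ell:=1-\langle a,y\rangle=d/V .$$
A symmetry of $\Sigma$ permutes the $u_i$. It therefore fixes the unique point of the affine hull of the $c_i$ at which $r_i^2-|x-c_i|^2$ is independent of $i$. This point is the centre of $V$, so $\mathsf G$ preserves $V$ and the round metric.

We identify $\mathbb R^n$ with $S^n\setminus\{a\}$. Until §6, operators and integrals on $F_{ij}$ refer to the round metric unless marked by $\delta$, and $\int_\Sigma=\sum_{i<j}\int_{F_{ij}}$.

The sheet $F_{ij}$ is a convex polyhedron in a great $m$-sphere, with facets $\Gamma_{ijl}$ and unit normal $\nu_{ij}=v_j-v_i$. Its Euclidean unit normal is the restriction of the ambient field $N_{ij}=\nabla_\delta(u_j-u_i)$, and $DN_{ij}=(\kappa_i-\kappa_j)I$.

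The Euclidean Jacobi operator is $L=\Delta_\delta+m(\kappa_i-\kappa_j)^2$. From $\nabla_\delta V\cdot\nabla_\delta u_i=u_i/d-\kappa_iV$ we get $\partial_{N_{ij}}V=(\kappa_i-\kappa_j)V$ on $F_{ij}$, and hence $LV=m/d$. Since $VL(Vw)=\operatorname{div}_\delta(V^2\nabla_\delta w)+wVLV$, it follows that
$$L(Vw)=d^{-1}(Pw+mw),\qquad Pw:=\ell^{m+1}\operatorname{div}(\ell^{-m}\nabla w)=\ell\Delta w-m\langle\nabla\ell,\nabla w\rangle. \tag{1}$$

### Fields on $\Sigma$

A *field* is a family $w_{ij}=-w_{ji}$ of functions on the $F_{ij}$ with $w_{ij}+w_{jl}+w_{li}=0$ on each $\Gamma_{ijl}$. Let $\mathcal H$ and $\mathcal X$ be the spaces of fields that are respectively $H^1$ and $C^{1,\alpha}$ on each closed sheet. A $C^1$ vector field $X$ defines the field $w_{ij}=\langle X,\nu_{ij}\rangle=X\cdot N_{ij}/V$ and the functions
$$\sigma_{ij}(X)=\langle\nabla_{\nu_{ij}}X,\nu_{ij}\rangle=N_{ij}\cdot D_{N_{ij}}X-X(\log V). \tag{2}$$

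On $\Gamma_{ijl}$, denote the pairs $ij,jl,li$ by $s=1,2,3$ modulo $3$. Then $\sum\nu_s=0$, and the outer conormals are $\eta_s=(\nu_{s+1}-\nu_{s+2})/\sqrt3$. For symmetric $A$,
$$\sqrt3\,\langle A\eta_s,\nu_s\rangle=\langle A\nu_{s+2},\nu_{s+2}\rangle-\langle A\nu_{s+1},\nu_{s+1}\rangle,$$
while for skew $A$ the left side is independent of $s$. Taking $A=\nabla X$ gives, for $\varphi\in\mathcal H$,
$$\sum_{i<j}\int_{\partial F_{ij}}\varphi\,\partial_\eta w=\mathfrak b(\sigma(X),\varphi),\qquad
\mathfrak b(e,\varphi):=\frac1{\sqrt3}\sum_{i<j<l}\int_{\Gamma_{ijl}}\sum_s(e_{s+2}-e_{s+1})\varphi_s . \tag{3}$$

Call a continuous family $e_{ij}=e_{ji}$ *matching* if $e_{ij}=e_{jl}=e_{li}$ on each $\Gamma_{ijl}$. Then $\mathfrak b(e,\cdot)=0$ if and only if $e$ is matching. For the converse direction, test near points where exactly three cells meet. This shows that $e_{s+2}-e_{s+1}$ is independent of $s$, and these three numbers sum to zero.

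Fix a ball $B\subset\mathbb R^n$ about the origin that contains $\Sigma$.

**Lemma 1.**

(a) A function on a union of facets of one cell, of class $C^{1,\alpha}$ on each facet, has an extension in $C^{1,\alpha}_c(B)$.

(b) There is a $\mathsf G$-equivariant operator $\mathcal E:\mathcal X\to C_c^{1,\alpha}(B;\mathbb R^n)$ with $\langle\mathcal Ew,\nu_{ij}\rangle=w_{ij}$.

Both operators are linear, and bounded for the $C^{1,\alpha}$ norms and for the $C^0$ norms.

*Proof.* (a) The cone over cell $j$ is the product of a vector space and an orthant with coordinates $t_i=\langle v_j-v_i,y\rangle\ge0$. Extend the given function $f$ radially to the facets $\{t_i=0\}$, $i\in I$, with a cutoff in $|y|$. Let $\pi_S$ set $t_i=0$ for $i\in S$. The function
$$\sum_{\emptyset\ne S\subset I}(-1)^{|S|+1}f\circ\pi_S$$
equals $f$ on those facets. Extend it across each coordinate hyperplane by the reflection $3f(-t)-2f(-2t)$, restrict to $S^n$, and cut off.

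(b) Put $f_0=0$. Inductively, let $f_j$ extend the function equal to $f_i+w_{ij}$ on $F_{ij}$, $i<j$. These data agree on overlaps because $w$ is a field.

Let $\bar v_j$ be $v_j$ minus the centroid of the simplex, so that $2\langle\bar v_l,\nu_{ij}\rangle=\delta_{lj}-\delta_{li}$. The part of $2\sum f_l\bar v_l$ tangent to $S^n$ has normal components $f_j-f_i=w_{ij}$. Finally, average this operator over $\mathsf G$. ∎

## 3. Nondegeneracy

Let $Z=\{v_i-v_j\}_{i,j}^\perp\subset\mathbb R^{n+1}$, of dimension $n+1-k$. In Lemma 2 and Proposition 3 we also allow $a=0$, that is, $\ell=1$. In both cases $a\perp Z$.

**Lemma 2.** A nonconstant weak Neumann eigenfunction, $-Pw=\mu w$, on a single sheet $F=F_{ij}$ has $\mu\ge m$. If $\mu=m$, then $w=\langle z,y\rangle$ for some $z\in Z$.

*Proof.* For smooth $f$, let $S_f$ be the trace-free part of $\nabla^2f$. Since $\nabla^2\ell=(1-\ell)g_{S^m}$,
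$$\operatorname{div}S_f=\tfrac{m-1}m\nabla(\Delta f+mf),\qquad \nabla(Pf+mf)=\ell\,\nabla(\Delta f+mf)-mS_f\nabla\ell. \tag{4}$$
Hence $\operatorname{div}(\ell^{1-m}S_f)=\frac{m-1}m\ell^{-m}\nabla(Pf+mf)$. Suppose $\partial_\eta f=0$ on the boundary of a smooth convex domain. There $S_f(\eta,\nabla f)=-\mathrm{II}(\nabla f,\nabla f)\le0$, and two integrations by parts give
$$\int\ell^{1-m}|S_f|^2\le\frac{m-1}m\int\ell^{-m-1}Pf\,(Pf+mf). \tag{5}$$

Let $m\ge2$. The function $\sum_{l\ne i,j}\log\langle v_i-v_l,y\rangle$ is strictly concave on the interior $F^\circ$. Its superlevel sets $F_t$ are smooth convex domains exhausting $F^\circ$. Solve the Neumann problem $w_t-Pw_t=(1+\mu)w$ on $F_t$.

Extended by zero, the pairs $(w_t,\nabla w_t)$ are bounded in $L^2(F)$. Every weak limit solves the same weak problem on $F$, so it equals $(w,\nabla w)$. Testing with $w_t$ shows that the weighted norms converge, so the convergence is strong. Thus $Pw_t\to-\mu w$ in $L^2$. By (5) and lower semicontinuity,
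$$\int_F\ell^{1-m}|S_w|^2\le\frac{m-1}{m}\,\mu(\mu-m)\int_F\ell^{-m-1}w^2 .$$
So $\mu\ge m$. If $\mu=m$, then $S_w=0$, and (4) shows that $w$ is the restriction of an affine function.

If $m=1$, then $F$ is an arc of length at most $\pi$. By (4), $f=w'$ solves $\ell(f''+f)=(1-\mu)f$, and it vanishes at the endpoints. Wirtinger's inequality gives $\mu\ge1$. Equality forces $f''+f=0$, so $w$ is again affine.

In the equality case write $w=z_0+\langle z,y\rangle$ with $z\perp\nu_{ij}$. The Neumann condition makes $z$ orthogonal to all the conormals, so $z\in Z$. For any $z\perp\nu_{ij}$ one computes
$$P\langle z,y\rangle=-m\langle z,y-a\rangle. \tag{6}$$
Since $a\perp Z$, this gives $z_0=0$. ∎

On $\mathcal H$ put $\mathcal D(w,\varphi)=\int_\Sigma\ell^{-m}\langle\nabla w,\nabla\varphi\rangle$ and $(w,\varphi)=\int_\Sigma\ell^{-m-1}w\varphi$. The sheets are Lipschitz domains, so $\mathcal D$ has discrete spectrum with respect to $(\cdot,\cdot)$.

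**Proposition 3.** The only eigenvalues of $\mathcal D$ in $[0,m]$ are $0$ and $m$. Their eigenspaces are
$$K_0=\{\langle z,\nu_{ij}\rangle:z\in\mathbb R^{n+1}\},\qquad K=\{\langle A(y-a),\nu_{ij}\rangle:A\in\mathfrak{so}(n+1)\}.$$

*Proof.* Fields in $K_0$ have eigenvalue $0$, and $\dim K_0=k$. Fields in $K$ have eigenvalue $m$, by (6) and by (3) with $X=Ay$. A skew matrix gives the zero field exactly when it annihilates all the $\nu_{ij}$. Hence
$$\dim K=\tbinom{n+1}2-\tbinom{n+1-k}2=\tbinom k2+k\dim Z .$$

Let $U$ be the sum of all eigenspaces with eigenvalue at most $m$. Suppose $w\in U$ satisfies the $\binom{k+1}2$ conditions $\int_{F_{ij}}\ell^{-m-1}w_{ij}=0$. Lemma 2 gives $\mathcal D(w,w)\ge m(w,w)$ sheet by sheet. Equality must therefore hold on every sheet, so $w_{ij}=\langle z_{ij},y\rangle$ with $z_{ij}\in Z$.

Every junction contains $Z\cap S^n$, so $z_{ij}=z_{0j}-z_{0i}$. Such $w$ therefore span at most $k\dim Z$ dimensions. Thus
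$$\dim U\le\tbinom{k+1}2+k\dim Z=\dim K_0+\dim K .\qquad∎$$

For $k=1$ and $a=0$ the same statement is the classical spectrum of $S^m$. A related use of rotations to absorb interface fluxes appears in [W, §3.2].

From now on $K$ refers to the true weight $\ell=d/V$, and $K^\perp\subset\mathcal X$ is its orthogonal complement for $(\cdot,\cdot)$.

**Corollary 4.** $K$ consists exactly of the fields $\zeta_Y=(Y\cdot N_{ij}/V)$, where $Y$ is a Euclidean Killing field. Moreover $\zeta_Y=0$ if and only if $Y\in\operatorname{Lie}\mathsf G$.

*Proof.* We have $L(Y\cdot N_{ij})=0$, and $\sigma(Y)$ is matching by (2). So $\zeta_Y\in K$ by (1) and (3). If $\zeta_Y=0$, then $Y$ is tangent to each outer sheet and so vanishes at each $c_i$. Such $Y$ form $\operatorname{Lie}\mathsf G\cong\mathfrak{so}(n+1-k)$. The dimensions now agree. ∎

## 4. Schauder theory up to all junctions

Let $\mathcal C\subset\mathbb R^{n+1}$ be the cone over $\Sigma\subset S^n$. Its sheets are flat convex cones of dimension $n$. Fields are defined on $\mathcal C$ as on $\Sigma$, and (3) holds there too. For a matrix $A$, let $w_A=(\langle Ay,\nu_{ij}\rangle)$.

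An $H^1$ field $h$ is *harmonic* in a ball if $\int_{\mathcal C}\langle\nabla h,\nabla\varphi\rangle=0$ for all $H^1$ fields $\varphi$ vanishing outside that ball. Put
$$\psi_h(x,r)=\inf_{A\text{ skew}}\|\nabla(h-w_A)\|_{L^2(\mathcal C\cap B_r(x))}.$$

**Lemma 5.** There are $\beta\in(0,1]$ and $C$, depending only on $n$, such that if $x\in\mathcal C$ and $h$ is harmonic in $B_r(x)$, then
$$\psi_h(x,s)\le C(s/r)^{n/2+\beta}\,\psi_h(x,r)\qquad(0<s\le r).$$

*Proof.* Let $I(x)$ be the set of indices maximizing $\langle v_i,x\rangle$. Let $R\in(0,\infty]$ be the distance from $x$ to the cones over the other cells. In $B_R(x)$, $\mathcal C$ coincides with the cone of the regular simplex $\{v_i\}_{i\in I(x)}$, and $x$ is a vertex of that cone.

Suppose $r\le R$. Expand $h$ in the eigenfields of the link of this cone. The coefficients solve Euler equations in the radius $t$, and finite energy excludes the singular solutions. So the terms are $t^\gamma\omega$, with $\gamma\ge0$ and eigenvalue $\gamma(\gamma+m-1)$.

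By Proposition 3 with $a=0$, the terms with $\gamma\le1$ add up to a sheetwise constant plus some $w_A$ with $A$ skew. All other terms have $\gamma\ge1+\beta$, because there are finitely many link types, each with discrete spectrum. The gradients of different terms are orthogonal on concentric balls. This proves the estimate for $r\le R$, with $C=1$.

In general we use downward induction on $|I(x)|$. If $|I(x)|=k+1$, then $R=\infty$ and we are done. Suppose $R<r$, and let cell $j$ realize the distance $R$. Then $0<\langle v_i-v_j,x\rangle\le R$ for $i\in I(x)$. The point $x'=x+2\langle v_i-v_j,x\rangle\bar v_j$ satisfies
$$I(x')=I(x)\cup\{j\},\qquad |x'-x|\le2R.$$

Put $t=\max(s,R)$. By the first case, $\psi_h(x,s)\le(s/t)^{n/2+\beta}\psi_h(x,t)$. If $6t\ge r$, monotonicity of $\psi_h$ under inclusion of balls finishes the proof. Otherwise
$$B_t(x)\subset B_{3t}(x')\subset B_{r/2}(x')\subset B_r(x),$$
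and we apply the induction hypothesis at $x'$. ∎

Where four or more cells meet, the angle defects along the different junctions are not independent. The following target space builds in their relations.

Let $\mathcal Y_1$ consist of the antisymmetric families of distributions $\operatorname{div}Q+f$ on the open sheets, with $Q\in C^\alpha(F_{ij};TF_{ij})$ and $f\in C^0(F_{ij})$. Let $\mathcal Y_2$ consist of the symmetric families $e_{ij}\in C^\alpha(F_{ij})$, modulo matching families. Both are Banach spaces with their quotient norms.

**Proposition 6.** The operator $\mathcal X\to\mathcal Y_1\times\mathcal Y_2$, $w\mapsto(\Delta w,[\sigma(\mathcal Ew)])$, is Fredholm of index zero.

*Proof.* Let $\Pi$ be the $L^2$ projection onto $K_0$. It suffices to show that
$$\Delta w-\Pi w=\operatorname{div}Q+f,\qquad[\sigma(\mathcal Ew)]=[e]$$
always has exactly one solution in $\mathcal X$.

Use (3) and the divergence theorem for $\nabla w-Q$, a continuous vector field with continuous divergence. For $w\in\mathcal X$ the system is then equivalent to
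$$\int_\Sigma\langle\nabla w,\nabla\varphi\rangle=\int_\Sigma\big(\langle Q,\nabla\varphi\rangle-(f+\Pi w)\varphi\big)-\sum_{i<j}\int_{\partial F_{ij}}\langle Q,\eta\rangle\varphi+\mathfrak b(e,\varphi) \tag{7}$$
for all $\varphi\in\mathcal H$. By Lax–Milgram, (7) has exactly one solution $w\in\mathcal H$. It remains to prove $w\in\mathcal X$.

Extend $w$, $Q$, $e$ and $f+\Pi w$ to $\mathcal C$ with homogeneities $0,-1,-1,-2$. Integrating over the radius shows that (7) holds on $\mathcal C$ for test fields compactly supported away from $0$. Extend $Q_{ij}$ (with values in $\nu_{ij}^\perp$) and $e_{ij}$ to $C^\alpha$ functions on $\{\frac14\le|y|\le3\}$.

Fix $x\in\mathcal C$ with $\frac12\le|x|\le2$, and let $r\le\frac14$. We freeze the data at $x$. The constant vectors $Q_{ij}(x)$ contribute nothing to (7), by the divergence theorem.

There is a symmetric matrix $A_x$, bounded uniformly in $x$, with $\langle A_x\nu_{ij},\nu_{ij}\rangle=e_{ij}(x)$ for all $i\ne j$. Indeed, prescribe $2\langle A_xv_i,v_j\rangle=e_{0i}(x)+e_{0j}(x)-e_{ij}(x)$ for $i,j\ge1$, with $e_{ii}=0$. By (3),
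$$\int_{\mathcal C}\langle\nabla w_{A_x},\nabla\varphi\rangle=\mathfrak b(e(x),\varphi).$$

Let $\varphi$ vanish outside $B_r(x)$. Integration along a fixed direction interior to a sheet gives
$$\|\varphi\|_{L^1(\text{boundary})}+r^{-1}\|\varphi\|_{L^1}\le C\|\nabla\varphi\|_{L^1}$$
on that sheet, as well as the $L^2$ Poincaré inequality. Hence $w'=w-w_{A_x}$ satisfies
$$\Big|\int_{\mathcal C}\langle\nabla w',\nabla\varphi\rangle\Big|\le Cr^\alpha\|\nabla\varphi\|_{L^1}\le Cr^{n/2+\alpha}\|\nabla\varphi\|_{L^2}.$$
So the harmonic replacement $h$ of $w'$ in $B_r(x)$ has $\|\nabla(w'-h)\|_{L^2}\le Cr^{n/2+\alpha}$. By Lemma 5,
$$\psi_{w'}(x,s)\le C(s/r)^{n/2+\beta}\psi_{w'}(x,r)+Cr^{n/2+\alpha}.$$

Since $\alpha<\beta$, the standard iteration lemma [G, Ch. III] gives $\psi_{w'}(x,s)\le Cs^{n/2+\alpha}$, uniformly in $x$. Every $\nabla w_A$ is constant on each sheet. Campanato's characterization of Hölder spaces [G, Ch. III], applied on each convex sheet, now gives $\nabla w\in C^\alpha$ up to the boundary. ∎

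## 5. The reduction

### The nonlinear problem

Let $\hat g$ be a metric close to $\delta$ in $C^{10}(\bar B)$. For small $w\in\mathcal X$, the map $\Phi_w=\mathrm{id}+\mathcal Ew$ is a diffeomorphism of $B$. Let $S_{ij}=\Phi_w(F_{ij})$, with $\hat g$-unit normal $\mathbf n$. For a cluster $E$, with each interface counted once, put
$$J_{\hat g}(E)=\operatorname{Per}_{\hat g}(E)-m\sum_{i\ge1}\kappa_i\operatorname{Vol}_{\hat g}(E_i).$$

For $\varphi\in C_c^\infty(F^\circ_{ij})$, let $X_\varphi=(\varphi\circ\Phi_w^{-1})N_{ij}$ along $S_{ij}$. Define
$$\mathcal M_{ij}[\varphi]=\int_{S_{ij}}\Big(\operatorname{div}^{\hat g}_{S_{ij}}X_\varphi-m(\kappa_i-\kappa_j)\,\hat g(X_\varphi,\mathbf n)\Big)dA_{\hat g},\qquad e_{ij}=|du_j-du_i|^2_{\Phi_w^*\hat g}.$$
Pulled back to $F_{ij}$, $\mathcal M_{ij}$ has the form $\operatorname{div}Q+f$. Here $Q$ and $f$ are smooth functions of $x$, $\Phi_w$, $D\Phi_w$, $\hat g\circ\Phi_w$ and $D\hat g\circ\Phi_w$. Thus
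$$\mathcal N(w,\hat g)=(\mathcal M,[e])\in\mathcal Y_1\times\mathcal Y_2$$
is of class $C^5$. It is $C^\infty$ when $\hat g$ ranges over a smooth finite-dimensional family of smooth metrics.

On a junction the three covectors $du_j-du_i$ sum to zero. They meet at $120^\circ$ exactly when their lengths agree. So $[e]=0$ is the angle condition.

Suppose that $\mathcal M_{ij}$ is a smooth function. In smooth flow coordinates for $N_{ij}$, the sheet is locally a $C^{1,\alpha}$ graph that weakly solves a prescribed mean curvature equation with $C^\alpha$ right side. So it is $C^{2,\alpha}$ in its interior, with bounded mean curvature. If $\mathcal M_{ij}=0$, it is smooth there, with mean curvature $m(\kappa_i-\kappa_j)$. Hence $\mathcal N=0$ is equivalent to stationarity.

We have $\mathcal N(0,\delta)=0$. The linearized mean curvature along $X$ is $-L(X\cdot N_{ij})$. For $X\in C^1$ this holds in distributions, by approximation. So (1) and (2) give
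$$D_w\mathcal N(0,\delta)\,w=\big(-d^{-1}V^m(Pw+mw),\ -2[\sigma(\mathcal Ew)]\big).$$
Multiplication by a smooth positive function is an automorphism of $\mathcal Y_1$, and lower-order terms are compact from $\mathcal X$ to $C^0$. By Proposition 6, this operator has index zero. The same is then true of
$$K^\perp\times K\ni(w,\zeta)\mapsto D_w\mathcal N(0,\delta)w-(\zeta,0).$$

This last map is injective. By (3), an element of its kernel satisfies $\mathcal D(w,\varphi)-m(w,\varphi)=d\cdot(V^{-m}\zeta,\varphi)$ for all $\varphi\in\mathcal H$. Taking $\varphi=\zeta$ gives $\zeta=0$, and then $w\in K\cap K^\perp=0$.

The implicit function theorem now gives unique small $w(\hat g)\in K^\perp$ and $\zeta(\hat g)\in K$ with
$$\mathcal N(w(\hat g),\hat g)=(\zeta(\hat g),0). \tag{8}$$
By uniqueness they are $\mathsf G$-equivariant. Set $\mathcal F(\hat g)=J_{\hat g}(\Phi_{w(\hat g)}\Omega)$.

Let $\Xi_t$ be a $C^1$ family of $C^1$ embeddings with $\Xi_0=\Phi_{w(\hat g)}$. Apply the first variation formula to an exhaustion of each sheet by polyhedra with parallel facets. The conormals converge because the sheets are $C^1$ up to the boundary. The boundary terms then cancel by the angle condition, and
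$$\frac d{dt}\Big|_0J_{\hat g}(\Xi_t\Omega)=\int_\Sigma\zeta_{ij}(\hat g)\,\frac{\hat g(\dot\Xi,\mathbf n)}{\hat g(N_{ij}\circ\Xi_0,\mathbf n)}. \tag{9}$$

### Proof of Theorem A(1)

The metrics $g_{\xi,\rho}=\rho^{-2}\iota_{\xi,\rho}^*g$ depend smoothly on $(\xi,\rho)$, including at $\rho=0$. Moreover
$$g_{\xi,\rho}=\delta+\rho^2\gamma_\xi+O(\rho^3), \tag{10}$$
where $\gamma_\xi$ is a universal linear function of $\xi^*\mathrm{Rm}_p$. Define
$$\Phi_\xi=\Phi_{w(g_{\xi,\rho})},\qquad E_{\xi,\rho}=\iota_{\xi,\rho}\Phi_\xi(\Omega),\qquad\Psi_\rho(\xi)=\mathcal F(g_{\xi,\rho}).$$
Then $\Phi_\xi-\mathrm{id}$ and its $\xi$-derivatives are $O(\rho^2)$ in $C^{1,\alpha}$. For $R\in\mathsf G$ we have $\Phi_\xi\circ R=R\circ\Phi_{\xi R}$, so $E_{\xi,\rho}$ and $\Psi_\rho$ descend to $\mathcal B$.

For a Killing field $Y=\tau+Ax$, let $\xi_Y$ be the radial parallel transport of $\xi e^A$ to $\exp_p(\rho\xi\tau)$. The transition map $T_Y=\iota_{\xi,\rho}^{-1}\iota_{\xi_Y,\rho}$ is smooth up to $\rho=0$. Hence $T_Y(x)=\tau+e^Ax+O(\rho)$, with all derivatives, on bounded sets of $(x,Y)$.

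Put $\Xi_Y=T_Y\Phi_{\xi_Y}$ and $\zeta=\zeta(g_{\xi,\rho})$. Applying (9) to $\Xi_{tY}$ gives
$$\frac d{dt}\Big|_0\Psi_\rho(\xi_{tY})=\int_\Sigma\zeta\,\big(V\zeta_Y+O(\rho|Y|)\big).$$
These directions span the tangent space, so $\zeta=0$ implies $d\Psi_\rho(\xi)=0$. Conversely, by Corollary 4 we can choose $Y$ with $\zeta_Y=\zeta$ and $|Y|\le C\|\zeta\|$. For small $\rho$ the right side is then at least $c\|\zeta\|^2$. So the critical points are exactly the points where $\zeta=0$, that is, where $E_{\xi,\rho}$ is stationary.

Let $k=2$. If $n=2$, stationary sheets are arcs of constant geodesic curvature, hence smooth. If $n\ge3$, then $SO(n-1)\subset\mathsf G$ acts transitively on the junction, and $\Phi_\xi(Rx)=R\Phi_{\xi R}(x)$ is smooth in $R$. So the perturbed junction is smooth. Boundary regularity for the Dirichlet problem then makes each $C^{1,\alpha}$ CMC sheet smooth up to it.

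### The clusters are distinct

Let $\mathfrak m$ be the span of the translations and a complement of $\operatorname{Lie}\mathsf G$ in $\mathfrak{so}(n)$. Then $Y\mapsto\zeta_Y$ is an isomorphism $\mathfrak m\to K$.

Suppose $E_{\xi,\rho}=E_{\xi',\rho}$ with $\xi'\notin\xi\mathsf G$, along a sequence $\rho\to0$. The transition maps subconverge to an isometry preserving $\Sigma$. After changing $\xi'$ by an element of $\mathsf G$, we therefore have $\xi'=\xi_Y$ with $0\ne Y\in\mathfrak m$, $Y\to0$ and $Y/|Y|\to\bar Y$.

For $x\in F_{ij}^\circ$, the points $\Xi_Y(x)$ and $\Xi_0(x)$ both lie on $\Xi_0(F_{ij})$, which tends to $F_{ij}$ in $C^1$. Their difference divided by $|Y|$ tends to $\bar Y(x)$. So $\bar Y$ is tangent to every sheet and $\zeta_{\bar Y}=0$, a contradiction.

### Proof of Theorem A(2)

Let $\Theta$ describe the given cluster. By Lemma 1(a), $\Theta|_{\partial\Omega_i}$ extends to a diffeomorphism $\Theta_i$ of $\mathbb R^n$ that is $C\varepsilon$-close to the identity in $C^{1,\alpha}$. The functions $\tilde u_i=u_i\circ\Theta_i^{-1}$ are $C\varepsilon$-close to $u_i$ in $C^{1,\alpha}$, and $\tilde u_i=\tilde u_j$ on $\Theta(F_{ij})$.

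Write a small $z\in\mathcal X$ uniquely as $w+\zeta_Y$, with $w\in K^\perp$ and $Y\in\mathfrak m$. Define
$$\mathcal T(z)_{ij}=V^{-1}\,(\tilde u_j-\tilde u_i)\circ T_Y\circ\Phi_w\quad\text{on }F_{ij}.$$
This is a field, and Taylor expansion gives $\|\mathcal T(z)-z\|_{\mathcal X}\le C(\varepsilon+\rho+\|z\|_{\mathcal X}^2)$. Thus $z\mapsto z-\mathcal T(z)$ preserves a closed ball of $\mathcal X$ of radius $C'(\varepsilon+\rho)$. In the $C^0$ topology this ball is compact and convex, and the map is continuous. Schauder's fixed point theorem gives a $z$ in the ball with $\mathcal T(z)=0$.

We claim that $\Theta(F_{ij})=T_Y\Phi_w(F_{ij})$. Let $\Xi$ be either of the two maps. On $F_{ij}$, the function $(\tilde u_i-\tilde u_l)\circ\Xi$ vanishes along $\Gamma_{ijl}$. It is $C^1$-close to $u_i-u_l$, and $u_i-u_l\ge c\operatorname{dist}(\cdot,\Gamma_{ijl})$. So it is positive off $\Gamma_{ijl}$.

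In a fixed neighbourhood of $F_{ij}$, consider the hypersurface
$$\tilde F=\{\tilde u_i=\tilde u_j>\tilde u_l\ \ \forall l\ne i,j\}.$$
The set $\Xi(F_{ij}^\circ)=\Xi(F_{ij})\cap\tilde F$ is connected, and it is open and closed in $\tilde F$. So it is a component of $\tilde F$. Near a fixed interior point of $F_{ij}$, $\tilde F$ is a single graph meeting both images. The two components therefore coincide, and taking closures proves the claim.

The given cluster is thus $\iota_{\xi_Y,\rho}\Phi_w(\Omega)$. It is stationary, so $\mathcal N(w,g_{\xi_Y,\rho})=0$. By uniqueness in (8) it equals $E_{\xi_Y,\rho}$. ∎

## 6. The energy expansion

In this section all integrals and operators are Euclidean. The linearization of scalar curvature at $\delta$ is $\mathrm{Sc}'(\gamma)=\operatorname{div}\operatorname{div}\gamma-\Delta\operatorname{tr}\gamma$. In the next identity $\phi$ plays the role of Airy's stress function.

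**Proposition 7.** For every smooth symmetric tensor $\gamma$,
$$\frac d{dt}\Big|_0J_{\delta+t\gamma}(\Omega)=-\frac12\int\phi\;\mathrm{Sc}'(\gamma)\,dx.$$

*Proof.* Across $F_{ij}$, in the direction $N_{ij}$, the gradient of $\phi$ jumps by the unit vector $N_{ij}$. So, in distributions,
$$D^2\phi=N\otimes N\,\mathcal H^{n-1}|_\Sigma-\sum_i\kappa_i\mathbf 1_{\Omega_i}I,$$
$$(\Delta\phi)I-D^2\phi=(I-N\otimes N)\,\mathcal H^{n-1}|_\Sigma-m\sum_i\kappa_i\mathbf 1_{\Omega_i}I.$$
Pair the second identity with $\gamma/2$. The right side gives the derivative of $J$. The left side gives $\frac12\int\phi\,(\Delta\operatorname{tr}\gamma-\operatorname{div}\operatorname{div}\gamma)$. ∎

*Proof of Theorem A(3).* Since $\zeta(\delta)=0$, formula (9) shows that the variation of $w(\hat g)$ does not contribute to $\mathcal F'(\delta)$. Put $J_0=\mathcal F(\delta)$ and
$$\mathcal R(\hat g)=\mathcal F(\hat g)-J_0+\frac12\int\phi\,\mathrm{Sc}_{\hat g}\,dx .$$
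By Proposition 7, $\mathcal R(\delta)=0$ and $\mathcal R'(\delta)=0$. By (10),
$$\mathcal R(g_{\xi,\rho})=\rho^4q(\xi^*\mathrm{Rm}_p)+O(\rho^5),\qquad q(\xi^*\mathrm{Rm}_p):=\tfrac12\mathcal R''(\delta)[\gamma_\xi,\gamma_\xi].$$
Also $\mathrm{Sc}_{g_{\xi,\rho}}(x)=\rho^2\,\mathrm{Sc}(\exp_p\rho\xi x)$. Expand this in $\rho$. The cubic term integrates to zero because $\int x\phi=0$, and we obtain the stated formula. Since $\Psi$ is jointly smooth in $(\xi,\rho)$, the remainder is $\rho^5$ times a smooth function. ∎

**Remark 8.** The area density of a sheet in $g_{\xi,\rho}$ is
$$1-\tfrac{\rho^2}6\big(\mathrm{Ric}(x,x)-\sec(x,N)\,|x\wedge N|^2\big)+O(\rho^3).$$
In [DM, §3.2] (arXiv version) it is taken to be $1+\frac{\rho^2}6\mathrm{Ric}(x,x)+O(\rho^3)$. Apart from the sign, this omits a term that vanishes on spheres centred at the origin but not on the caps of a double bubble.

The cancellation can be checked by hand. Take $n=3$ and $\kappa_1=\kappa_2=1$. Let planes containing the axis have curvature $1$, and let the orthogonal plane have curvature $-2$. Then $\mathrm{Sc}=0$ and $\mathrm{Ric}(s,s)=2$. One finds
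$$\int_\Sigma\big(\mathrm{Ric}(x,x)-|x\wedge N|^2\big)=\frac{45\pi}{16}=2\int_{\Omega_1\cup\Omega_2}\mathrm{Ric}(x,x),$$
so the $\rho^2$ term of the energy vanishes.

## 7. Proofs of Theorems B, C and D

*Proof of Theorem B.* Part 1 follows from Theorem A and Lusternik–Schnirelmann theory on the closed manifold $\mathcal B$.

For the rest, write $\Psi_\rho=J_0-c_*\rho^2\mathrm{Sc}+\rho^4\tilde W_\rho$, where $\tilde W$ is smooth up to $\rho=0$ and $\tilde W_0=W$. Trivialize $\mathcal B$ near $p$ as $U\times\mathcal O$.

For part 2, the equation in the base directions is $c_*\,d\mathrm{Sc}=\rho^2d_U\tilde W_\rho$. For each $o\in\mathcal O$ it has a unique solution $p(o,\rho)=p+O(\rho^2)$ near $p$, smooth in $(o,\rho)$. The critical points of $\Psi_\rho$ over a neighbourhood of $p$ therefore correspond to those of
$$o\mapsto\Psi_\rho(p(o,\rho),o)=J_0-c_*\rho^2\mathrm{Sc}(p)+\rho^4W_p(o)+O(\rho^5),$$
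where the expansion holds in $C^\infty(\mathcal O)$. Both assertions follow.

For part 3, give $U\times\mathcal O$ a product metric, and take a small isolating neighbourhood $U'$ of $p$. For the gradient flow of $\mathrm{Sc}$, the set $U'\times\mathcal O$ is isolating. Its homology Conley index is that of $p$ tensored with $H_*(\mathcal O)$, which is nonzero.

The functions $(J_0-\Psi_\rho)/(c_*\rho^2)$ converge smoothly to $\mathrm{Sc}$. By continuation of the Conley index [C], their gradient flows have a nonempty compact invariant set in $U'\times\mathcal O$ for small $\rho$. Such a set contains a critical point. Now let $U'$ shrink.

For the converse, Theorem A(2) gives critical points $\xi_j'\to\xi$ of $\Psi_{\rho_j}$. Dividing the full derivative by $\rho_j^2$ gives $d\mathrm{Sc}(p)=0$ in the limit. Dividing the fibre derivative by $\rho_j^4$ gives $dW_p(\xi)=0$. ∎

*Proof of Theorem C.* Let $e_1$ be the axis of $\Omega$. By symmetry,
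$$\int\phi\,x\otimes x=b_0I+b\,e_1\otimes e_1,\qquad b=\int\phi\,(x_1^2-x_2^2).$$
This gives the formula for $W_p$.

To see that $b>0$, write $\phi=f(|x|,x_1)$. For fixed $r$, the function $f(r,\cdot)$ is a maximum of affine functions, so it is convex. Hence $f_e(r,t)=f(r,t)+f(r,-t)$ is nondecreasing in $|t|$, and
$$4b=\int\big(f_e(|x|,x_1)-f_e(|x|,x_2)\big)(x_1^2-x_2^2)\,dx\ge0 .$$
Equality would make every $f_e(r,\cdot)$ constant, and so every $f(r,\cdot)$ affine, on $[-r,r]$. But some $c_i\neq0$, so some sphere $|x|=r$ crosses $F_{0i}^\circ$ transversally. The restriction of $\phi$ to that sphere is not differentiable. Thus $b>0$.

If $n=2$, then $\xi^*\mathrm{Rm}_p$ does not depend on the frame. The claim follows from the converse in Theorem B.

Let $n\ge3$. Choose a symmetric matrix $A$ with simple eigenvalues and with no coordinate vector as an eigenvector. Take a metric that equals $e^{2h}\delta$ near $p=0$ in some chart, where
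$$h=\epsilon\,\langle Ax,x\rangle+\sum_{j=1}^nj\,x_j^4 .$$
From $\mathrm{Sc}=-e^{-2h}\big(2m\Delta h+m(m-1)|\nabla h|^2\big)$ we get
$$d\mathrm{Sc}_p=0,\qquad\nabla^2\mathrm{Sc}_p=-48m\operatorname{diag}(1,\dots,n)+O(\epsilon^2).$$
Also $\mathrm{Rm}_p=O(\epsilon)$ and $\mathrm{Ric}_p=-2\epsilon\big((n-2)A+(\operatorname{tr}A)I\big)$.

For small $\epsilon>0$ the critical point $p$ is nondegenerate, and
$$W_p(s)=\text{const}+12mb\sum_j j\,s_j^2+O(\epsilon^2)\quad\text{in }C^2.$$
As $\epsilon\to0$ its critical points tend to the vectors $\pm e_j$. The eigenvectors of $\mathrm{Ric}_p$ remain those of $A$. So for small $\epsilon$ no Ricci eigenvector is critical for $W_p$, and the converse in Theorem B finishes the proof. ∎

*Proof of Theorem D.* Consider finite-perimeter clusters $E_\rho$ in a fixed Euclidean ball that converge *strictly* to $\Omega$, meaning in $L^1$ and with convergence of the total perimeter. By lower semicontinuity, the perimeter of each cell then converges. Let $g_\rho=\delta+\rho^2\gamma+o(\rho^2)$ in $C^2$, with $\gamma$ smooth and $\mathrm{Sc}'(\gamma)\equiv S$ constant. We use two facts.

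(i) By Reshetnyak's continuity theorem and Proposition 7,
$$J_{g_\rho}(E_\rho)=J_\delta(E_\rho)-c_*S\rho^2+o(\rho^2).$$

(ii) For $\hat g=\delta$ or $\hat g=g_\rho$, the $\hat g$-volumes of $E_\rho$ can be changed by any prescribed $O(\rho^2)$ amounts while $J_{\hat g}$ changes by $o(\rho^2)$.

To prove (ii), choose smooth compactly supported $X_1,\dots,X_k$ with $\int_{\Omega_i}\operatorname{div}X_j=\delta_{ij}$, for instance supported near the outer sheets. By the inverse function theorem, the volume change is realized by $\mathrm{id}+\sum t_jX_j$ with $t=O(\rho^2)$. The $t$-gradient of $J_{\hat g}$ at $t=0$ tends to zero, by Reshetnyak's theorem and stationarity of $\Omega$. The $t$-Hessian is bounded. This proves (ii).

For the upper bound, take $E_\rho=\Omega$ in rescaled normal coordinates at a maximum point of $\mathrm{Sc}$. Correct the $g_\rho$-volumes by (ii) and apply (i).

For the lower bound we use [NP, Theorems A and B]: in a compact Riemannian manifold, a minimizing $k$-cluster of sufficiently small total volume $v$ is connected and has diameter at most $Cv^{1/n}$.

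Take any sequence of minimizers with $\rho\to0$, accumulating at $p$. In rescaled normal coordinates they lie in a fixed ball. By BV compactness and the upper bound, a subsequence converges to a cluster with volumes $\mathbf v$ and perimeter at most $\mathcal H^{n-1}(\Sigma)$. By the uniqueness assumption, after composing the charts with a fixed Euclidean isometry, the limit is $\Omega$ and the convergence is strict. Along a further subsequence the metrics have the form above, with $S=\mathrm{Sc}(p)$.

Correcting the Euclidean volumes by (ii) and using minimality of $\Omega$ gives $J_\delta(E_\rho)\ge J_\delta(\Omega)-o(\rho^2)$. Then (i) gives
$$\operatorname{Per}_{g_\rho}(E_\rho)\ge\mathcal H^{n-1}(\Sigma)-c_*\rho^2\mathrm{Sc}(p)-o(\rho^2).$$
Comparison with the upper bound gives $\mathrm{Sc}(p)=\max\mathrm{Sc}$ and the stated expansion. ∎
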